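\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\d{\delta}
\def\e{\varepsilon}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\def\cA{{\mathcal A}}
\def\dint{\textup{d}}

\begin{document}

\title[Distribution-free results for random polytopes]{A distribution-free inequality and a central limit theorem for the measure of a random polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the number of vertices of the convex hull of $n$ independent points with an arbitrary density in $\R^d$, and let $\Delta$ be the probability mass outside the hull. We prove that the exact binomial upper confidence bound for $N$ successes in $n$ trials is a valid bound for $\Delta$, for every density, dimension and sample size.

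From this we deduce that the standardized difference $N-n\Delta$ is asymptotically normal as soon as $(d+\log n)\log n\ll N\le n/3$, with no assumption on the density. A convex hull which imitates a critical branching process shows that the lower threshold is sharp. The results also hold for Poisson polytopes, where the rate of convergence is shown to be optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X_1,X_2,\dots$ be independent random points in $\R^d$ whose common distribution $\mu$ has a Lebesgue density, and let $P_n=[X_1,\dots,X_n]$ be the convex hull of the first $n$ of them. The convex hull of a Poisson point process with intensity measure $t\mu$ is denoted by $\Pi_t$. For a polytope $P$ we write $N(P)$ for the number of vertices and $\Delta(P)=\mu(\R^d\setminus P)$ for the missed measure, and we put $N_n=N(P_n)$, $\Delta_n=\Delta(P_n)$.

The two quantities are tied together by Efron's identity \cite{Ef},
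$$\E N_n=n\,\E\Delta_{n-1}.$$
Buchta \cite{Bu} found corresponding identities for all moments. Beermann and Reitzner \cite{BeR} asked for a link between the distributions themselves, and proved, among other things, that
$$\E\, x^{N(\Pi_t)}=\E\, e^{t(x-1)\Delta(\Pi_{xt})},\qquad x\in[0,1].$$
These formulas hold for every $\mu$. They compare different sample sizes, however, and leave open how $N_n-n\Delta_n$ is distributed for a single sample.

The known limit theorems, in contrast, depend on the geometry of $\mu$. Asymptotic normality of $N$ and $\Delta$ has been established for uniform points in planar convex bodies (Groeneboom \cite{Gr}, Pardon \cite{Par}, see also Th\"ale \cite{Th}), in smooth convex bodies (Reitzner \cite{Re}, Vu \cite{Vu}) and in polytopes (B\'ar\'any and Reitzner \cite{BRe}), and for Gaussian points (B\'ar\'any and Vu \cite{BV}). For general measures there are estimates in terms of the wet part, see \cite{BFGHR,Paf}.

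The relation between $N_n$ and $\Delta_n$ is also a question of statistics, since the first is observed and the second is not. For $d=1$ the law of $\Delta_n$ does not depend on $\mu$. This is the basis of the tolerance limits of Wilks \cite{Wi}. Tukey \cite{Tu} extended them to regions obtained by a prescribed number of cuts, a class which does not contain the convex hull. In the Poisson model the variance of $N-t\Delta$ was found by Baldin and Rei{\ss} \cite{BaR} and, for general hulls, by Last and Molchanov \cite{LM}. The latter paper also contains bounds for the normal approximation, in terms of integrals that have to be estimated for each model separately.

Confidence bounds valid for all $\mu$ come from the theory of sample compression. At level $1-\alpha$, Hanneke and Kontorovich \cite{HK} give $n\Delta_n\le C(N_n+\log(e/\alpha))$, and for fixed $\alpha$ the results of Campi and Garatti \cite{CG2} give $n\Delta_n\le N_n+O(\sqrt{N_n\log N_n})$.

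Our first result says that one may treat $N_n$ as if it were a binomial random variable with parameters $n$ and $\Delta_n$, at no cost whatsoever. Write
$$b_{n,\d}(j)=\binom nj\d^j(1-\d)^{n-j},\qquad B_{n,\d}(x)=\sum_{0\le j\le x}b_{n,\d}(j).$$

\begin{theorem}\label{th:ineq}
For all $d$, $\mu$, $n$ and all $\alpha\in(0,1)$,
$$\P\big(B_{n,\Delta_n}(N_n)\le\alpha\big)\le\alpha .$$
The same holds for $\Pi_t$, with the distribution function of the Poisson law of mean $t\Delta(\Pi_t)$ in place of $B_{n,\Delta_n}$.
\end{theorem}

In other words, the Clopper--Pearson upper bound \cite{CP} for $N_n$ successes in $n$ trials is a confidence bound for the missed measure. The inequality is best possible, and we will see that it does not follow from the identities above.

Theorem~\ref{th:ineq} is one-sided. Our second result determines when it turns into an asymptotic equality. Put
$$W_n=\frac{N_n-n\Delta_n}{\sqrt{N_n(1-N_n/n)}},$$
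with $W_n=0$ if $N_n=n$, and let $Z$ be a standard normal random variable.

\begin{theorem}\label{th:clt}
Let $d$ and $\mu$ depend on $n$ in an arbitrary way. Assume that $\P(N_n\le n/3)\to1$ and that
\begin{equation}\label{eq:threshold}
\frac{N_n}{(d+\log n)\log n}\to\infty\qquad\text{in probability.}
\end{equation}
Then $W_n\to Z$ in distribution.

For every constant $M$ the conclusion becomes false if (\ref{eq:threshold}) is replaced by the assumption that the quotient exceeds $M$ with probability tending to one. This is so in every fixed dimension $d\ge2$, and also in dimensions growing like a power of $n$.
\end{theorem}

Since $N_n\ge d+1$ for $n>d$, in high dimensions condition (\ref{eq:threshold}) asks for only a logarithmic factor more than the trivial number of vertices. We prove the theorem with an error bound in the Wasserstein distance whose constant is absolute. We also show that for a fixed $\mu$ the condition $N_n\to\infty$ suffices if a set of sample sizes of density zero is discarded. All of this concerns the difference $N_n-n\Delta_n$. No claim is made about $N_n$ and $\Delta_n$ separately.

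Section~\ref{sec:notations} collects the tools. Theorem~\ref{th:ineq} is proved in Section~\ref{sec:finite} by reading the sequence $P_0\subset P_1\subset\dots$ backwards. In Section~\ref{sec:fluct} it is used to reduce the central limit theorem to an estimate for a single expectation. Section~\ref{sec:appl} treats fixed measures and uniform points in convex bodies. The example which shows that threshold and rate are optimal is constructed in the Appendix. General introductions to random polytopes are \cite{Ba,Resurv}.

\section{Background and Notations}\label{sec:notations}

The letters $c,C$ denote positive absolute constants, which may change from line to line. The empty set counts as a polytope with $N(\emptyset)=0$, and $P_0=\emptyset$. The Wasserstein distance between an integrable random variable $T$ and $Z$ is
$$d_W(T,Z)=\int_\R|\P(T\le x)-\Phi(x)|\,\dint x,$$
where $\Phi$ is the distribution function of $Z$.

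\medskip
To treat both models at once we allow $\mu$ to be \emph{defective}, that is, $0<\mu(\R^d)<1$. With the remaining probability $X_i$ is a dummy symbol, which is ignored when the convex hull is formed. The definition $\Delta(P)=\mu(\R^d\setminus P)$ is unchanged.

If $\mu$ is a probability measure, the polytope $P_n$ of $(1-\e)\mu$ converges in total variation to that of $\mu$ as $\e\to0$. Likewise, the polytope $P_n$ of $(t/n)\mu$ converges in total variation to $\Pi_t$ as $n\to\infty$, and $n\Delta$ for the measure $(t/n)\mu$ equals $t\Delta$ for the measure $\mu$. Theorems~\ref{th:U}, \ref{th:rate} and \ref{th:average} are preserved under these limits, by the portmanteau theorem and the lower semicontinuity of $d_W$. We therefore prove them for defective $\mu$ only.

\medskip
The hull $P_m$ has the vertices $X_1,\dots,X_j$ precisely if these points are in convex position and none of the other $m-j$ points falls outside their hull. Hence, for measurable $f\ge0$,
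$$\E f(P_m)=\sum_{j\ge0}\binom mj\int f(P)\,(1-\Delta(P))^{m-j}\,\mu(\dint x_1)\cdots\mu(\dint x_j),$$
where $P=[x_1,\dots,x_j]$ and the integral is over all $j$-tuples in convex position. Taking $f=1$ and $m\to\infty$ shows that the tuples with $\Delta(P)=0$ form a null set. Let $\rho$ be the $\sigma$-finite measure on polytopes whose part with $j$ vertices is the image of $\Delta^{-j}\mu^{\otimes j}$, restricted to tuples in convex position. Then
\begin{equation}\label{eq:density}
\E f(P_m)=\int f\; b_{m,\Delta}(N)\,\dint\rho\qquad\text{for all }m\ge0 .
\end{equation}
This well-known decomposition underlies the identities of Efron and Buchta. In the Poisson model the binomial weight is replaced by $e^{-t\Delta}(t\Delta)^N/N!$. Comparing the intensities $zt$ and $t$ gives, with $N=N(\Pi_t)$ and $\Delta=\Delta(\Pi_t)$,
\begin{equation}\label{eq:exp}
\E\, z^{N}e^{-(z-1)t\Delta}=1\quad(z>0),\qquad \E(N-t\Delta)^2=t\,\E\Delta,
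\end{equation}
where the second formula follows from the first by differentiating twice at $z=1$. See \cite{BaR,LM,Zu}.

\medskip
We need three facts about the binomial distribution. The $(j+1)$-st success occurs after trial $n$ if and only if the first $n$ trials contain at most $j$ successes. Thus
\begin{equation}\label{eq:negbin}
\sum_{m\ge n}\d\, b_{m,\d}(j)=B_{n,\d}(j),\qquad n,j\ge0,\quad 0<\d<1,
\end{equation}
and for $n=0$ the sum equals one. Chernoff's inequality states that
\begin{equation}\label{eq:chernoff}
B_{n,\d}(n\d-y)\le e^{-y^2/(2n\d)},\qquad y\ge0 .
\end{equation}
Finally, with $\sigma^2=n\d(1-\d)$, the non-uniform Berry--Esseen theorem \cite[Chapter V]{Pe} yields
\begin{equation}\label{eq:BE}
|B_{n,\d}(n\d+x\sigma)-\Phi(x)|\le\frac{C}{\sigma(1+|x|)^3},\qquad x\in\R .
\end{equation}

\section{Results for finite samples}\label{sec:finite}

We prove a slightly stronger, randomized form of Theorem~\ref{th:ineq}. Let $\xi$ be uniform in $[0,1]$ and independent of the points, and put
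$$U=B_{n,\Delta_n}(N_n-1)+\xi\, b_{n,\Delta_n}(N_n).$$
For $\Pi_t$ the variable $U$ is defined in the same way from the Poisson law of mean $t\Delta(\Pi_t)$. If $\Delta_n$ were constant and $N_n$ binomial, $U$ would be uniformly distributed.

\begin{theorem}\label{th:U}
In both models, $\P(U\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.
\end{theorem}

Because $U\le B_{n,\Delta_n}(N_n)$, this implies Theorem~\ref{th:ineq}. We make three comments before the proof.

First, Theorem~\ref{th:ineq} and (\ref{eq:chernoff}) give the explicit estimate
$$\P\big(n\Delta_n\ge N_n+\sqrt{2N_nx}+2x\big)\le e^{-x},\qquad x>0,$$
since the event on the left implies $(n\Delta_n-N_n)^2\ge2x\,n\Delta_n$.

Second, the inequality cannot be improved. Let $\mu$ be uniform in a thin spherical shell, $d\ge2$. As the width of the shell tends to zero, $\Delta(\Pi_t)\to1$ and $N(\Pi_t)$ converges to a Poisson variable of mean $t$. So $U$ becomes uniform.

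Third, more than (\ref{eq:exp}) is needed. Let $(N(s))_{s\ge0}$ be a Poisson counting process of rate one. For every bounded stopping time $S$ the pair $(N(S),S)$ satisfies the identities (\ref{eq:exp}) in place of $(N,t\Delta)$. By the law of the iterated logarithm one can stop in such a way that $U\le\alpha$ with probability arbitrarily close to one. The additional property used below is that $P_{m+1}$ depends only on $P_m$ and $X_{m+1}$.

\begin{proof}[Proof of Theorem~\ref{th:U}]
For a polytope $P$ put
$$F(P)=B_{n,\Delta(P)}(N(P)),\qquad F^-(P)=B_{n,\Delta(P)}(N(P)-1).$$
We record the changes of the hull after time $n$ in a measure on pairs $(P,P')$ of polytopes,
$$Q_n=\sum_{m\ge n}\P\big((P_m,P_{m+1})\in\,\cdot\,,\ P_{m+1}\ne P_m\big),$$
and write $Q=Q_0$. By (\ref{eq:density}) and (\ref{eq:negbin}), for measurable $f\ge0$,
\begin{align*}
\int f\,\dint Q_n
&=\sum_{m\ge n}\int b_{m,\Delta(P)}(N(P))\int_{\R^d\setminus P}f(P,[P,y])\,\mu(\dint y)\,\rho(\dint P)\\
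&=\int \frac{F(P)}{\Delta(P)}\int_{\R^d\setminus P}f(P,[P,y])\,\mu(\dint y)\,\rho(\dint P).
\end{align*}
For $Q$ the same formula holds without the factor $F(P)$. Hence the first marginal of $Q$ is $\rho$, and $Q_n$ has density $F(P)$ with respect to $Q$.

Next we compute the second marginals. Almost surely, $P_{m+1}\ne P_m$ if and only if $X_{m+1}$ is a vertex of $P_{m+1}$. Given $P_{m+1}$, this has probability $N_{m+1}/(m+1)$ by symmetry. Since
$$\frac j{m+1}\,b_{m+1,\d}(j)=\d\, b_{m,\d}(j-1),\qquad j\ge1,$$
formulas (\ref{eq:density}) and (\ref{eq:negbin}) show that the second marginal of $Q_n$ is $F^-\rho$. In the same way, the second marginal of $Q$ is the restriction of $\rho$ to nonempty polytopes. Comparing the two descriptions of $Q_n$, we find that the conditional expectation under $Q$ satisfies
\begin{equation}\label{eq:martingale}
\E_Q\big(F(P)\,\big|\,P'\big)=F^-(P').
\end{equation}

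The function $\Psi(x)=\min(x,\alpha)-\alpha x$ is concave on $[0,1]$, with $\Psi(0)=0$ and $0\le\Psi(x)\le1-x$. Note that $F^-(\emptyset)=0$. By (\ref{eq:martingale}) and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int\Psi(F)\,\dint\rho=\int\Psi(F(P))\,\dint Q\le\int\Psi(F^-(P'))\,\dint Q=\int\Psi(F^-)\,\dint\rho .
\end{equation}
These integrals are finite, because $\int(1-F^-(P'))\,\dint Q$ is the expected number of changes of the hull up to time $n$.

Finally, by (\ref{eq:density}) the law of $P_n$ has density $F-F^-$ with respect to $\rho$, and given $P_n$ the variable $U$ is uniform in $[F^-(P_n),F(P_n)]$. Therefore
$$\P(U\le\alpha)-\alpha=\int\int_{F^-}^{F}\big(\1(x\le\alpha)-\alpha\big)\,\dint x\,\dint\rho=\int\big(\Psi(F)-\Psi(F^-)\big)\,\dint\rho,$$
which is nonpositive by (\ref{eq:jensen}).
\end{proof}

\section{Results for the fluctuations}\label{sec:fluct}

For a general measure $\Delta_n$ need not be concentrated, so the normalization has to be random. We keep it away from zero by means of a parameter $k\in[1,n/2]$. For $\d\in[0,1]$ let $\bar\d$ be the point of $[k/n,1/2]$ nearest to $\d$, and put $\sigma(\d)^2=n\bar\d(1-\bar\d)$. Define
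$$T_{n,k}=\frac{N_n-n\Delta_n}{\sigma(\Delta_n)},\qquad p_{n,k}=\P\big(n\Delta_n\notin(k,n/2)\big).$$

\begin{theorem}\label{th:rate}
Let $\max(d,4)\le k\le n/2$ and
$$L=\log\Big(e+\frac nk\,\E\Delta_{\lceil n/2\rceil}\Big)\le\log\Big(e+\frac nk\Big).$$
Then
$$d_W(T_{n,k},Z)\le C\sqrt{\frac{(d+L)L}{k}}+C\sqrt{p_{n,k}} .$$
In the Poisson model the same bound holds, for all $k\ge\max(d,4)$, with
$$T=\frac{N(\Pi_t)-t\Delta(\Pi_t)}{\sqrt{\max(t\Delta(\Pi_t),k)}},\qquad p=\P(t\Delta(\Pi_t)\le k)$$
in place of $T_{n,k}$ and $p_{n,k}$, and with $L=\log(e+t\,\E\Delta(\Pi_{t/2})/k)$.
\end{theorem}

On average over the sample size, both the dimension and the logarithm disappear.

\begin{theorem}\label{th:average}
For $1\le k\le m/2$,
$$\frac1m\sum_{n=m+1}^{2m}d_W(T_{n,k},Z)\le\frac C{\sqrt k}+C\max_{m<n\le2m}\sqrt{p_{n,k}} .$$
\end{theorem}

By Theorem~\ref{th:ineq}, the variable $T_{n,k}$ is stochastically larger than $Z$ up to a small error. Its distance from $Z$ is therefore governed by its mean. This is the content of the first lemma.

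\begin{lemma}\label{le:wass}
For $1\le k\le n/2$,
$$d_W(T_{n,k},Z)\le\E T_{n,k}+Ck^{-1/2}+C\sqrt{p_{n,k}} .$$
\end{lemma}

\begin{proof}
Let $G$ be the distribution function of $T_{n,k}$. Since $\int(\Phi-G)=\E T_{n,k}$,
$$d_W(T_{n,k},Z)=\E T_{n,k}+2\int_\R(G(x)-\Phi(x))_+\,\dint x .$$
If $k<n\Delta_n<n/2$ and $T_{n,k}\le x$, then by (\ref{eq:BE})
$$B_{n,\Delta_n}(N_n)\le\Phi(x)+Ck^{-1/2}(1+|x|)^{-3}.$$
By Theorem~\ref{th:ineq} the probability of this event is at most the right hand side. Hence $G(x)-\Phi(x)\le Ck^{-1/2}(1+|x|)^{-3}+p_{n,k}$.

We always have $\sigma(\d)^2\ge n\d/4$. So for $x<0$ the event $T_{n,k}\le x$ implies $B_{n,\Delta_n}(N_n)\le e^{-x^2/8}$ by (\ref{eq:chernoff}), and Theorem~\ref{th:ineq} gives $G(x)\le e^{-x^2/8}$. For $x\ge0$ we have $G(x)-\Phi(x)\le1-\Phi(x)\le e^{-x^2/8}$. Altogether
$$(G(x)-\Phi(x))_+\le Ck^{-1/2}(1+|x|)^{-3}+\min(p_{n,k},e^{-x^2/8}).$$
The minimum is at most $\sqrt{p_{n,k}}\,e^{-x^2/16}$, and integration proves the lemma.
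\end{proof}

The mean measures how quickly the missed measure decreases when a point is added. To express this we use the increasing concave function
$$\varphi_n(\d)=k^{-1/2}-(k+n\d)^{-1/2},$$
which vanishes at $0$ and is bounded by $k^{-1/2}$.

\begin{lemma}\label{le:mean}
For $1\le k\le n/2$,
$$\E T_{n,k}\le8n\,\E\big(\varphi_n(\Delta_{n-1})-\varphi_n(\Delta_n)\big).$$
\end{lemma}

\begin{proof}
We have
$$b_{n,\d}(j)-b_{n-1,\d}(j)=\frac{j-n\d}{n(1-\d)}\,b_{n,\d}(j).$$
With $\psi(\d)=(1-\d)/\sigma(\d)$, formula (\ref{eq:density}) thus gives
$$\E T_{n,k}=n\,\E\big(\psi(\Delta_n)-\psi(\Delta_{n-1})\big).$$
The function $\psi$ is continuous. On the intervals $(0,k/n)$, $(k/n,1/2)$ and $(1/2,1)$, the function $-\psi'$ is bounded by $\sqrt{2/k}$, $n(n\d)^{-3/2}/\sqrt2$ and $2/\sqrt n$, respectively. In each case this is at most $4n(k+n\d)^{-3/2}=8\varphi_n'(\d)$. The lemma follows because $\Delta_n\le\Delta_{n-1}$.
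\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:average}]
For $m<n\le2m$ we have $\varphi_n'\le2\varphi_m'$. The bounds of Lemma~\ref{le:mean} therefore telescope,
$$\sum_{n=m+1}^{2m}\E T_{n,k}\le32m\,\E\big(\varphi_m(\Delta_m)-\varphi_m(\Delta_{2m})\big)\le\frac{32m}{\sqrt k},$$
and it remains to apply Lemma~\ref{le:wass}.
\end{proof}

For a single sample size we have to exclude an abrupt drop of $\Delta_n$. This is the only place where the dimension enters. We use that at most $d$ sample points are needed to certify that a given point is missed. The distribution of such certificates is a standard tool, see \cite{CG1,CS}. The first half of the proof adapts an idea from Kane's bound \cite{Ka} on the average sensitivity of an intersection of halfspaces.

\begin{lemma}\label{le:flux}
Under the assumptions of Theorem~\ref{th:rate},
$$n\,\E\big(\varphi_n(\Delta_{n-1})-\varphi_n(\Delta_n)\big)\le C\sqrt{(d+L)L/k}.$$
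\end{lemma}

\begin{proof}
Fix $x\in\R^d$. For a polytope $P\ne\emptyset$ with $x\notin P$, let $\pi$ be the point of $P$ nearest to $x$. Let $V_x(P)$ be the vertex set of the face containing $\pi$ in its relative interior, and put
$$H_x(P)=\{y:\langle y-\pi,x-\pi\rangle>0\}.$$
For $P=\emptyset$ put $V_x(P)=\emptyset$ and $H_x(P)=\R^d$. The set $V_x(P)$ determines $H_x(P)$. The sample is almost surely in general position, and thus $|V_x(P_m)|\le d$. On the event $x\notin P_{n-1}$ we abbreviate
$$j=|V_x(P_{n-1})|,\qquad q=\mu(H_x(P_{n-1})).$$

Put $u_m=\varphi_n(\Delta_m)/\Delta_m$. By concavity, $u_{n-1}\le u_n\le n/(2k^{3/2})$. Given $P_n$ with $x\notin P_n$, the point $X_n$ belongs to $V_x(P_n)$ with probability $|V_x(P_n)|/n$. Moreover, if $x\notin P_{n-1}$ and $X_n\notin H_x(P_{n-1})$, then almost surely $x\notin P_n$ and $V_x(P_n)=V_x(P_{n-1})$. Hence
\begin{align*}
\E\big(u_n\1(x\notin P_n)\big)
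&=\E\Big(u_n\,\frac{n}{n-|V_x(P_n)|}\,\1\big(x\notin P_n,\ X_n\notin V_x(P_n)\big)\Big)\\
&\ge\E\Big(u_{n-1}\,\frac{n(1-q)}{n-j}\,\1(x\notin P_{n-1})\Big).
\end{align*}
Since $\varphi_n(\Delta_m)=\int u_m\1(x\notin P_m)\,\mu(\dint x)$, integration over $x$ yields
\begin{equation}\label{eq:kane}
n\,\E\big(\varphi_n(\Delta_{n-1})-\varphi_n(\Delta_n)\big)\le2\,\E\int_{\R^d\setminus P_{n-1}}u_{n-1}\,(nq-j)_+\,\mu(\dint x),
\end{equation}
where we used $j\le d\le n/2$.

To estimate $nq-j$ we compare with a smaller sample. Put
$$\theta=\frac14\sqrt{\frac L{d+L}},\qquad r=\lceil\theta n\rceil,\qquad m=n-1-r .$$
From $n\ge\max(2d,8)$ and $L\ge1$ we get $r\le3\theta n$ and $m\ge n/2\ge d$.

Call a finite set $V$ a certificate if $x\notin[V]$ and $V_x([V])=V$. Up to a null set, a subset $V$ of the sample equals $V_x(P_m)$, with $x\notin P_m$, if and only if it is a certificate and no other sample point lies in $H_x([V])$. So on certificates with $i$ elements, the law of $V_x(P_m)$ is the image of
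$$\binom mi\big(1-\mu(H_x([V]))\big)^{m-i}\mu^{\otimes i}.$$
The same holds with $n-1$ in place of $m$, and therefore
\begin{equation}\label{eq:cert}
\E\bigg(\binom mj\binom{n-1}j^{-1}(1-q)^{-r}\,\1(x\notin P_{n-1})\bigg)=\P(x\notin P_m).
\end{equation}
Let $D=(q-j/m)_+$. If $D>0$, then
$$\binom mj\binom{n-1}j^{-1}(1-q)^{-r}\ge\Big(\frac{1-j/m}{1-q}\Big)^r\ge(1+D)^r\ge e^{rD/2}.$$
Integrating (\ref{eq:cert}) and using the definition of $L$, we obtain
\begin{equation}\label{eq:expmom}
\E\int_{\R^d\setminus P_{n-1}}\big(e^{rD/2}-1\big)\,\mu(\dint x)\le\E\Delta_m\le\frac kn\,e^L .
\end{equation}

The inequality $y\le L+e^{-L}(e^y-1)$, applied to $y=rD/2$, gives
$$(nq-j)_+\le nD+\frac{j(r+1)}m\le\frac{2nL}r+\frac{4dr}n+\frac{2n}r\,e^{-L}\big(e^{rD/2}-1\big).$$
We insert this into (\ref{eq:kane}). For the first two terms we use $u_{n-1}\Delta_{n-1}\le k^{-1/2}$. For the third we use $u_{n-1}\le n/(2k^{3/2})$ and (\ref{eq:expmom}). The right hand side of (\ref{eq:kane}) is thus at most
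$$\frac2{\sqrt k}\Big(\frac{2nL}r+\frac{4dr}n+\frac nr\Big)\le\frac2{\sqrt k}\Big(\frac{3L}\theta+12\,d\theta\Big)\le30\sqrt{\frac{(d+L)L}k},$$
which proves the lemma.
\end{proof}

Theorem~\ref{th:rate} follows by combining Lemmas~\ref{le:wass}, \ref{le:mean} and \ref{le:flux}.

Two observations take us from $T_{n,k}$ to $W_n$. Suppose that, for some sequence $k=k_n$,
\begin{equation}\label{eq:criterion}
k\to\infty,\qquad p_{n,k}\to0,\qquad d_W(T_{n,k},Z)\to0 .
\end{equation}
Then $T_{n,k}$ is tight, so $N_n/(n\Delta_n)$ and $(1-N_n/n)/(1-\Delta_n)$ tend to one in probability. Hence (\ref{eq:criterion}) implies $W_n\to Z$ in distribution.

Furthermore, $b_{2n,\d}(j)\ge2^j(1-\d)^n\,b_{n,\d}(j)$, and thus $\E\,2^{N_n}(1-\Delta_n)^n\le1$ by (\ref{eq:density}). For $k\le n/2$ this gives
\begin{equation}\label{eq:crude}
\P(N_n\ge y,\ n\Delta_n\le k)\le2^{-y}e^{2k}.
\end{equation}

\begin{proof}[Proof of the first part of Theorem~\ref{th:clt}]
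By (\ref{eq:threshold}) there is a sequence $k=k_n$ with $k/((d+\log n)\log n)\to\infty$ and $\P(N_n\ge4k)\to1$. In particular $\max(d,4)\le k\le n/4$ for large $n$. By (\ref{eq:crude}) with $y=4k$ we have $\P(n\Delta_n\le k)\to0$, and by Theorem~\ref{th:ineq}
$$\P(\Delta_n\ge1/2,\ N_n\le n/3)\le B_{n,1/2}(n/3)\to0 .$$
So $p_{n,k}\to0$, and Theorem~\ref{th:rate} yields (\ref{eq:criterion}).
\end{proof}

The second part of Theorem~\ref{th:clt} is proved in the Appendix.

\section{Applications}\label{sec:appl}

For some standard distributions, such as the uniform distribution in a polygon or the Gaussian distribution in the plane, $N_n$ grows too slowly for (\ref{eq:threshold}). The quantitative results still apply. We begin with an arbitrary fixed measure.

\begin{corollary}
Let $\mu$ be fixed, and assume that $N_n\to\infty$ in probability. Then $W_n\to Z$ in distribution along a set of integers of density one.
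\end{corollary}

\begin{proof}
Almost surely the polytopes $P_n$ exhaust the interior of the convex hull of the support of $\mu$, so $\Delta_n\to0$. By (\ref{eq:crude}), $n\Delta_n\to\infty$ in probability. Hence $p_{n,k}\to0$ for each fixed $k$. Choose $k=k_n$ constant on each block $2^i<n\le2^{i+1}$ and tending to infinity so slowly that still $p_{n,k}\to0$. By Theorem~\ref{th:average} the averages of $d_W(T_{n,k},Z)$ over these blocks tend to zero. So (\ref{eq:criterion}) holds along a set of density one.
\end{proof}

Now let $\mu$ be the uniform distribution in an unknown convex body $K$, and write $\lambda_d$ for the volume. For $j<n$ let $\d_\alpha(j)$ be the solution $\d$ of $B_{n,\d}(j)=\alpha$, and put $\d_\alpha(n)=1$. Since $\lambda_d(P_n)=(1-\Delta_n)\lambda_d(K)$, Theorem~\ref{th:ineq} shows that
\begin{equation}\label{eq:volume}
\P\big((1-\d_\alpha(N_n))\,\lambda_d(K)\le\lambda_d(P_n)\big)\ge1-\alpha
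\end{equation}
for all $K$, $d$ and $n$. This is an upper confidence bound for the volume, the quantity estimated in \cite{BaR}. It is asymptotically exact without any assumption on the boundary of $K$.

\begin{corollary}
Fix $d\ge2$. As $n\to\infty$, uniformly over all convex bodies $K\subset\R^d$, the distribution function of $W_n$ converges to $\Phi$ and the probability in (\ref{eq:volume}) converges to $1-\alpha$.
\end{corollary}

\begin{proof}
It suffices to consider an arbitrary sequence of bodies of volume one. Let $w(s)$ be the volume of the wet part, that is, of the union of all caps of volume at most $s$. By the results of B\'ar\'any and Larman \cite{BL}, see also \cite{Ba}, for small $s$, large $n$ and $\lambda\ge1$,
$$c_d\,s\log^{d-1}\tfrac1s\le w(s)\le C_d\,s^{\frac2{d+1}},\quad w(\lambda s)\le C_d\lambda^dw(s),\quad\E\Delta_n\le C_d\,w(\tfrac1n),$$
with constants depending only on $d$.

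Fix $\e\in(0,1)$ and put $k=nw(\e/n)/2$. Then $k\to\infty$ and $L\le\log(e+C_d'\e^{-d})$. A point of the wet part with parameter $\e/n$ lies in $P_n$ with probability at most $\e$. Markov's inequality therefore gives $\P(n\Delta_n\le k)\le2\e$, and $\P(\Delta_n\ge1/2)\le2\E\Delta_n\to0$. By Theorem~\ref{th:rate},
$$\limsup_{n\to\infty}d_W(T_{n,k},Z)\le C\sqrt\e .$$
Letting $\e$ tend to zero slowly we obtain (\ref{eq:criterion}), which proves the first claim. By (\ref{eq:BE}) it also follows that $B_{n,\Delta_n}(N_n)$ is asymptotically uniform in $[0,1]$, which proves the second.
\end{proof}

\section{Appendix}\label{Appendix}

We use the notation $T$ and $p$ of the Poisson part of Theorem~\ref{th:rate}.

\begin{theorem}\label{th:sharp}
There is an absolute constant $C_0$ with the following property. Let $d,h\ge2$ be integers and $k\ge C_0(d+h)h$. Then there are an absolutely continuous probability measure $\mu$ on $\R^d$ and a number $t$ with $k2^h/(4h)\le t\le9k2^h$ such that $p\le e^{-k}$, $t\,\E\Delta(\Pi_t)\le Ck$, $\E T^2\le C$ and
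$$\E T\ge c\sqrt{\frac{(d+h)h}k}.$$
\end{theorem}

Here $L\le Ch$ and $d_W(T,Z)\ge\E T$. So the main term in Theorem~\ref{th:rate} is optimal in $d$, $L$ and $k$ simultaneously. The measure consists of small clusters arranged in a forest. Each cluster hides all its descendants with probability $1/2$, so that the visible clusters form a critical branching process.

\begin{proof}
\emph{Step 1: a single cluster.} Consider $m\ge1$ independent points with a common even density in $\R^g$. By Wendel's theorem \cite{We}, their convex hull contains the origin with the probability that $m-1$ fair coins show at least $g$ heads. This is trivially true for $g=0$ as well. If $m$ is Poisson distributed with mean $a$, the probability becomes $\P(\tau_g\le a)$, where $\tau_g$ is a sum of independent exponential variables, one of mean $1$ and $g$ of mean $2$.

Put $g=\lfloor(d-2)/h\rfloor$, so that
\begin{equation}\label{eq:g}
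(d+h)/3\le(g+1)h\le d+h .
\end{equation}
Let $a$ be the median of $\tau_g$. A \emph{cluster} consists of a Poisson number $m$, with mean $a$, of independent marks $(\zeta,\omega)$, where $\zeta$ is uniform in $[0,1]$ and $\omega$ is independent of $\zeta$ and uniform in the unit ball of $\R^g$. It is \emph{closed} if the convex hull of the vectors $\omega$ contains the origin, and \emph{open} otherwise. Both cases have probability $1/2$.

The variable $\tau_g$ has mean $2g+1$ and variance $4g+1$. Mean and median differ by at most the standard deviation, and $a=\log2$ for $g=0$. Hence $c(g+1)\le a\le4(g+1)$. The density $f$ of $\tau_g$ is log-concave, so its value at the median is at least half its maximum, and thus $f(a)\ge c/\sqrt{g+1}$. Differentiating the Poisson weights with respect to their mean, we get
\begin{equation}\label{eq:beta}
\beta:=\E\big((m-a)\1(\text{closed})\big)=af(a)\ge c\sqrt{g+1}.
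\end{equation}

\emph{Step 2: the forest.} Let $r=\lfloor k/(ah)\rfloor$. For $C_0\ge4$ we have $r\ge h$ and $k/2\le arh\le k$. The nodes are the words $v=(v_1,\dots,v_j)$ of length $|v|=j\in\{1,\dots,h\}$ with $v_1\in\{1,\dots,r\}$ and $v_i\in\{1,2\}$ for $i\ge2$. The ancestors of $v$ are its nonempty proper initial segments. Each node carries an independent cluster, with $m_v$ marks. A node is \emph{visible} if all its ancestors are open. Let $m_0$ be an independent Poisson variable of mean $8k$, and put
$$N^*=m_0+\sum_{v\text{ visible}}m_v,\qquad S^*=8k+\sum_{v\text{ visible}}a,\qquad T^*=\frac{N^*-S^*}{\sqrt{S^*}} .$$
On average there are $r$ visible nodes of each length, so $\E S^*\le9k$. The terms $m_0-8k$ and $(m_v-a)\1(v\text{ visible})$ are orthogonal. Therefore $\E(N^*-S^*)^2=\E S^*$ and $\E (T^*)^2\le 2$.

We now estimate $\E T^*$. The term $m_0-8k$ is independent of $S^*$ and contributes nothing. Fix a node $v$ and condition on all other clusters. Then $S^*$ takes a value $S_0$ if $v$ is closed and a value $S_1\ge S_0$ if $v$ is open, and the two agree if $v$ is not visible. The conditional expectation of $(m_v-a)\1(v\text{ visible})/\sqrt{S^*}$ equals
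$$\beta\big(S_0^{-1/2}-S_1^{-1/2}\big)\ge\frac\beta2\,(S_1-S_0)\,S_1^{-3/2}.$$
Let $D_v$ be the number of visible nodes having $v$ as an ancestor. It is $(S_1-S_0)/a$ if $v$ is open and zero otherwise. So the right hand side is the conditional expectation of $\beta aD_v(S^*)^{-3/2}$. Summing over $v$ gives
$$\E T^*\ge\beta a\sum_w(|w|-1)\,\E\big(\1(w\text{ visible})\,(S^*)^{-3/2}\big).$$
Given that $w$ is visible, the visible nodes are the ancestors of $w$ together with those in $r+|w|-1$ unconditioned subtrees. Each subtree contains on average at most $h$ of them. Hence $\E(S^*\mid w\text{ visible})\le8k+a(r+h)h\le10k$. By Jensen's inequality, (\ref{eq:beta}) and (\ref{eq:g}),
\begin{equation}\label{eq:bias}
\E T^*\ge\beta a\,r\,\frac{h(h-1)}2\,(10k)^{-3/2}\ge c\sqrt{\frac{(d+h)h}k}.
\end{equation}

\emph{Step 3: realization as a convex hull.} Write the points of $\R^d$ as $(x,y,z_1,\dots,z_h,z')$ with $x,y\in\R$, $z_i\in\R^g$ and $z'\in\R^{d-2-gh}$. Let $e_y$ be the unit vector in the $y$-direction. For small $\e>0$ put
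$$s_i=\e^{4^i},\qquad y_j=\sum_{i<j}s_i^3 .$$
To a mark $(\zeta,\omega)$ of a node $v$ of length $j$ we assign the point $Y_v(\zeta,\omega)$ with
$$x=\sum_{i\le j}v_is_i+\zeta s_{j+1},\qquad y=x^2+y_j,\qquad z_j=s_j\omega,$$
and all other coordinates zero. We add $m_0$ independent uniform points in the cap $\{y\ge1/2\}$ of the unit sphere. The result is a Poisson process whose intensity measure $\nu$ has total mass $t=8k+ar(2^h-1)$, which lies in the range stated. Denote its convex hull by $\Pi$.

Let $\cA$ be the event that $e_y$ is an interior point of the positive hull of the points in the cap. Wendel's theorem, applied to their projections onto $e_y^\perp$, gives
$$\P(\cA^c)=\P(\tau_{d-1}>8k)\le e^{-2k}\,\E e^{\tau_{d-1}/4}\le2^de^{-2k}\le e^{-k}.$$
We fix the marks and the points in the cap, and claim that almost surely on $\cA$ the following holds for all sufficiently small $\e$.
\begin{itemize}
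\item[(i)] The sample points of the cap and of the visible nodes are vertices of $\Pi$, and the corresponding parts of $\nu$ give measure zero to $\Pi$.
\item[(ii)] If $w$ is not visible, every point $Y_w(\zeta,\omega)$ is an interior point of $\Pi$.
\end{itemize}

For the cap, (i) is clear because $\Pi$ lies in the unit ball. Let $w$ be a visible node of length $j$. Its ancestor of length $i<j$ is open, so there is $\gamma_i\in\R^g$ with $\langle\gamma_i,\omega\rangle\ge2$ for all marks of this ancestor. Take any point $Y_w(\zeta_0,\omega_0)$, with first coordinate $x_0$. The affine function
$$\ell=y-2x_0x+x_0^2-y_j+\sum_{i<j}s_i^2\langle\gamma_i,z_i\rangle$$
vanishes at this point and is positive on the cap. At a sample point $Y_v(\zeta,\omega)$ with $|v|=i$ and first coordinate $x$ it takes the value
$$(x-x_0)^2+y_i-y_j+\1(i<j)\,s_i^3\langle\gamma_i,\omega\rangle .$$
For $i\ge j$ this is positive unless $v=w$ and $\zeta=\zeta_0$. For $i<j$ we have $y_j-y_i\le\frac32s_i^3$. If $v$ is an ancestor of $w$, the value is therefore at least $s_i^3/2$. If it is not, then $|x-x_0|\ge s_i/2$ and the value is at least $s_i^2/4-O(s_i^3)>0$. This proves (i).

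If $w$ is not visible, it has a closed ancestor, say of length $i$. Some convex combination $Y$ of the points of this ancestor has all $z$-coordinates equal to zero. Because $s_{i+1}=s_i^4$,
$$Y_w(\zeta,\omega)=Y+s_i^3\big(e_y+O(s_i)\big)$$
uniformly in $(\zeta,\omega)$. As $\e\to0$ we have $Y\to0$. So on $\cA$ this point lies in the interior of the convex hull of $Y$ and the points in the cap. This proves (ii).

\emph{Step 4: smoothing.} Let $\mu$ be the convolution of $\nu/t$ with the uniform distribution in a centered ball of radius $\kappa$. Then $\Pi_t$ is obtained by moving each point independently by at most $\kappa$. When (i) and (ii) hold, each sample point is a vertex or an interior point of $\Pi$, and $\nu(\partial\Pi)=0$. In that case $N(\Pi_t)\to N^*$ and $t\Delta(\Pi_t)\to S^*$ as $\kappa\to0$. In every case the cap ensures that $\liminf t\Delta(\Pi_t)\ge8k$, so that $p\to0$.

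All these variables are bounded by $t$ plus the total number of points. We may therefore choose first $\e$ and then $\kappa$ so small that $p\le e^{-k}$ and
$$\E\big(|T-T^*|\,\1_\cA\big)\le e^{-k},\qquad\E\big(t\Delta(\Pi_t)\1_\cA\big)\le10k .$$
Then $t\,\E\Delta(\Pi_t)\le10k+te^{-k}\le Ck$, and (\ref{eq:exp}) gives $\E T^2\le C$. By the Cauchy--Schwarz inequality on $\cA^c$ we get $|\E T-\E T^*|\le Ce^{-k/2}$. If $C_0$ is large, this is less than half the lower bound in (\ref{eq:bias}), and the theorem follows.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{th:clt}]
Let $h\to\infty$, and let $d$ depend on $h$ in any way with $2\le d\le2^{h/2}$. Apply Theorem~\ref{th:sharp} with $k=M'(d+h)h$, where $M'\ge C_0$ is a constant, and put $n=\lceil t\rceil$. Then $\log n\le2h$ for large $h$, and $k^2=o(n)$. The choice $d=\lfloor2^{h/2}\rfloor$ makes $d$ of order $n^{1/3}$.

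The variables $N(\Pi_t)/k$ and $t\Delta(\Pi_t)/k$ have the same bounded expectation. Hence the quotient
$$\frac{b_{n,\Delta}(N)}{e^{-t\Delta}(t\Delta)^N/N!}$$
of the densities of $P_n$ and $\Pi_t$, evaluated at $\Pi_t$, tends to one in probability. So the total variation distance between $P_n$ and $\Pi_t$ tends to zero.

Since $T$ is tight and $p\to0$, it follows that $k/2\le N_n\le n/3$ with probability tending to one, and that $W_n$ has the same limit laws as $T$. For $M'\ge 10M$ the quotient in (\ref{eq:threshold}) thus exceeds $M$ with probability tending to one. But $T$ is bounded in $L^2$ and $\E T\ge c/\sqrt{M'}$. Every limit law of $W_n$ therefore has a positive mean, and is not the standard normal law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaR}
Baldin, N., Rei{\ss}, M.: Unbiased estimation of the volume of a convex body.
Stochastic Process. Appl. {\bf 126}, 3716--3732 (2016)

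\bibitem{Ba}
B\'ar\'any, I.: Random points and lattice points in convex bodies.
Bull. Amer. Math. Soc. {\bf 45}, 339--365 (2008)

\bibitem{BFGHR}
B\'ar\'any, I., Fradelizi, M., Goaoc, X., Hubard, A., Rote, G.: Random polytopes and the wet part for arbitrary probability distributions.
Ann. H. Lebesgue {\bf 3}, 701--715 (2020)

\bibitem{BL}
B\'ar\'any, I., Larman, D.~G.: Convex bodies, economic cap coverings, random polytopes.
Mathematika {\bf 35}, 274--291 (1988)

\bibitem{BRe}
B\'ar\'any, I., Reitzner, M.: Poisson polytopes.
Ann. Probab. {\bf 38}, 1507--1531 (2010)

\bibitem{BV}
B\'ar\'any, I., Vu, V.: Central limit theorems for Gaussian polytopes.
Ann. Probab. {\bf 35}, 1593--1621 (2007)

\bibitem{BeR}
Beermann, M., Reitzner, M.: Beyond the Efron--Buchta identities: distributional results for Poisson polytopes.
Discrete Comput. Geom. {\bf 53}, 226--244 (2015)

\bibitem{Bu}
Buchta, C.: An identity relating moments of functionals of convex hulls.
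Discrete Comput. Geom. {\bf 33}, 125--142 (2005)

\bibitem{CG1}
Campi, M.~C., Garatti, S.: The exact feasibility of randomized solutions of uncertain convex programs.
SIAM J. Optim. {\bf 19}, 1211--1230 (2008)

\bibitem{CG2}
Campi, M.~C., Garatti, S.: Compression, generalization and learning.
J. Mach. Learn. Res. {\bf 24}, paper 339 (2023)

\bibitem{CS}
Clarkson, K.~L., Shor, P.~W.: Applications of random sampling in computational geometry, II.
Discrete Comput. Geom. {\bf 4}, 387--421 (1989)

\bibitem{CP}
Clopper, C.~J., Pearson, E.~S.: The use of confidence or fiducial limits illustrated in the case of the binomial.
Biometrika {\bf 26}, 404--413 (1934)

\bibitem{Ef}
Efron, B.: The convex hull of a random set of points.
Biometrika {\bf 52}, 331--343 (1965)

\bibitem{Gr}
Groeneboom, P.: Limit theorems for convex hulls.
Probab. Theory Relat. Fields {\bf 79}, 327--368 (1988)

\bibitem{HK}
Hanneke, S., Kontorovich, A.: Stable sample compression schemes: new applications and an optimal SVM margin bound.
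Proc. Mach. Learn. Res. {\bf 132}, 697--721 (2021)

\bibitem{Ka}
Kane, D.~M.: The average sensitivity of an intersection of half spaces.
Res. Math. Sci. {\bf 1}, article 13 (2014)

\bibitem{LM}
Last, G., Molchanov, I.: Poisson hulls.
Bernoulli {\bf 31}, 359--387 (2025)

\bibitem{Paf}
Pafis, M.: Random polytopes under wet-part doubling.
arXiv:2612.01179 (2026)

\bibitem{Par}
Pardon, J.: Central limit theorems for random polygons in an arbitrary convex set.
Ann. Probab. {\bf 39}, 881--903 (2011)

\bibitem{Pe}
Petrov, V.~V.: Sums of independent random variables.
Springer, Berlin (1975)

\bibitem{Re}
Reitzner, M.: Central limit theorems for random polytopes.
Probab. Theory Relat. Fields {\bf 133}, 483--507 (2005)

\bibitem{Resurv}
Reitzner, M.: Random polytopes. In: Kendall, W., Molchanov, I. (eds.) New perspectives in stochastic geometry, pp. 45--76. Oxford Univ. Press, Oxford (2010)

\bibitem{Th}
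Th\"ale, C.: Uniform Berry--Esseen bounds for random polygons.
arXiv:2612.00369 (2026)

\bibitem{Tu}
Tukey, J.~W.: Non-parametric estimation II. Statistically equivalent blocks and tolerance regions -- the continuous case.
Ann. Math. Statist. {\bf 18}, 529--539 (1947)

\bibitem{Vu}
Vu, V.: Central limit theorems for random polytopes in a smooth convex set.
Adv. Math. {\bf 207}, 221--243 (2006)

\bibitem{We}
Wendel, J.~G.: A problem in geometric probability.
Math. Scand. {\bf 11}, 109--111 (1962)

\bibitem{Wi}
Wilks, S.~S.: Determination of sample sizes for setting tolerance limits.
Ann. Math. Statist. {\bf 12}, 91--96 (1941)

\bibitem{Zu}
Zuyev, S.: Stopping sets: Gamma-type results and hitting properties.
Adv. Appl. Probab. {\bf 31}, 355--366 (1999)

\end{thebibliography}
\end{document}
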